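\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx}
\usepackage{algorithm,algpseudocode}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\usepackage[nameinlink,noabbrev,capitalise]{cleveref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\crefname{lemma}{Lemma}{Lemmas}
\crefname{algorithm}{Algorithm}{Algorithms}
\crefname{appendix}{Appendix}{Appendices}
\algrenewcommand{\algorithmicrequire}{\textbf{Input:}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Steer}{\mathsf{Steer}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
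\DeclareMathOperator{\diag}{diag}
\title{Protecting Entire Valuations\\ in the Fair Division of Indivisible Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We ask whether $m$ indivisible goods can be divided fairly among $n$ agents
while differential privacy protects each agent's \emph{entire} valuation. When
the whole allocation is published, the known answer is negative: it is optimal
to ignore the valuations, and about $\sqrt{m/n}$ goods must be deleted to
remove envy. We show that this barrier disappears when each agent is told only
her own bundle. For arbitrary nonnegative additive utilities and at least
polylogarithmically many agents, we give a polynomial-time mechanism that
allocates every good, satisfies marginal $(\eps,\delta)$-differential privacy,
and is envy-free up to $\widetilde O(\sqrt n)$ goods with high probability.
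The dependence on $m$ is thus polylogarithmic.

A second mechanism is private against coalitions of $t$ agents and is envy-free
up to $\widetilde O(1+\sqrt{tm}/n)$ goods, which is polylogarithmic when
$tm\le n^2$.

Finally, both assumptions of the first result are necessary. As soon as
$t\ge2$ agents may compare their bundles, $\Omega(\sqrt{tm}/n^{3/2})$ deletions
are required. Without collusion, polynomial dependence on $m$ remains
unavoidable if $n\le(\log m)/(4\eps)$.
\end{abstract}

\section{Introduction}
A central goal in the allocation of indivisible goods is that nobody should
prefer another person's share to her own \citep{AABFLMVW23}. Since this may be
impossible, one asks for \emph{envy-freeness up to $c$ goods} (EF$c$), under
which envy must vanish once $c$ goods are taken out of the envied bundle.
Without further constraints, $c=1$ can always be achieved \citep{LMMS04}.

A fair allocation depends on everyone's preferences, and may therefore reveal
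them. \citet{MS25} proposed to control this with differential privacy
\citep{DMNS06}, at two possible granularities. \emph{Entry-level} privacy hides
what one agent thinks of one good. \emph{Row-level} privacy hides her whole
valuation, and corresponds to the usual promise of differential privacy to an
individual.

The two notions have fared very differently. At the entry level, \citet{MS25}
achieved $c=O(n\log m)$, and \citet{D26} improved this to
$c=O(\sqrt n+\log^3m)$ for additive utilities. At the row level, a lower bound
of \citet{MS25} and a matching upper bound of \citet{D26} give
\[
 c=\Theta\!\left(\min\left\{\frac mn,\sqrt{\frac mn\log n}\right\}\right),
\]
attained by a mechanism that never looks at the valuations. In this model,
knowing the preferences is of no use if they must be protected in full.

The lower bound, however, examines the bundle of the very agent whose privacy
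is at stake. A mediator need not show that bundle to anyone else. If each
participant just collects her own goods, then the requirement is that
\emph{her} bundle reveal little about anyone \emph{else's} valuation. This is
\emph{marginal differential privacy}, introduced for barter exchanges by
\citet{KMRR15}. We show that it allows whole valuations to be protected with
far less envy. Below, $\widetilde O$ hides factors polynomial in $1/\eps$ and
$\log(nm/(\beta\delta))$, where $(\eps,\delta)$ are the privacy parameters and
$\beta$ is the failure probability.

\paragraph{Privacy against a single agent.}
Our main result is a polynomial-time, marginally $(\eps,\delta)$-private
mechanism that allocates all goods and achieves EF$c$ with
\[
 c=O\!\left(\frac{\sqrt n}{\eps}\log^3\frac{nm}{\beta\delta}\right),
\]
provided that $n$ exceeds a polylogarithmic threshold (\cref{thm:main}). The
utilities are arbitrary nonnegative additive functions. Compared with the
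optimal row-level bound for a published allocation, the dependence on $m$
improves exponentially. Up to logarithmic factors, the bound equals the
$\sqrt n$ that \citet{D26} obtained, in exponential time, for protecting a
single entry. That result is incomparable with ours: it publishes the
allocation, satisfies pure privacy, and gives consensus fairness.

\paragraph{Privacy against coalitions.}
Agents may also pool what they receive. Against any coalition of at most $t$
agents, we achieve $c=\widetilde O(1+\sqrt{tm}/n)$ in polynomial time, for $t$
up to $n$ divided by a polylogarithmic factor (\cref{thm:coalition}). Thus
entire valuations can be protected at a polylogarithmic cost whenever
$tm\le n^2$. For $t=1$, the better of our two mechanisms gives
\[
 c=\widetilde O\!\left(\min\left\{\sqrt n,\ 1+\frac{\sqrt m}{n}\right\}\right).
\]

\paragraph{Lower bounds.}
For small constant $\eps$, every mechanism that is private against coalitions
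of size $t\ge2$ has $c=\Omega(\sqrt{tm}/n^{3/2})$ (\cref{thm:pair-lower}). The
dependence on $t$ and $m$ in \cref{thm:coalition} is therefore right, and one
observer is fundamentally weaker than two. When $n$ is a sufficiently large
power of $\log m$, the optimal $c$ is polylogarithmic against one agent and
$m^{1/2-o(1)}$ against a pair. A crowd is also needed: if
$n\le(\log m)/(4\eps)$, marginal privacy alone forces $c=\Omega(m^{1/4}/n^2)$
(\cref{thm:few-lower}).

\paragraph{What remains open.}
We do not determine the optimal dependence on $n$. In particular, we do not
know whether marginal privacy permits polylogarithmic $c$ for all $m$, and our
bounds for coalitions differ by a factor $\widetilde O(\sqrt n)$. Our
mechanisms also need $\delta>0$. The lower bounds hold for approximate privacy
too, so relaxing pure privacy does not by itself remove the $\sqrt m$ barrier.

\begin{table}[ht]
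\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabularx}{\linewidth}{@{}>{\raggedright\arraybackslash}p{0.25\linewidth}
>{\raggedright\arraybackslash}p{0.38\linewidth}>{\raggedright\arraybackslash}X@{}}
\toprule
The observer sees & Upper bound & Lower bound\\
\midrule
All bundles (pure DP) &
$O(\sqrt{(m/n)\log n})$\newline{\footnotesize\citep{D26}} &
$\Omega(\sqrt{(m/n)\log n})$\newline{\footnotesize\citep{MS25}}\\
$t\ge2$ bundles &
$\widetilde O(1+\sqrt{tm}/n)$ {\footnotesize(\cref{thm:coalition})} &
$\Omega(\sqrt{tm}/n^{3/2})$ {\footnotesize(\cref{thm:pair-lower})}\\
One bundle, $n\ge\operatorname{polylog}m$ &
$\widetilde O(\min\{\sqrt n,1+\sqrt m/n\})$\newline
{\footnotesize(\cref{thm:main,thm:coalition})} & $1$\\
One bundle, $n\le(\log m)/(4\eps)$ &
$O(\sqrt{(m/n)\log n})$\newline{\footnotesize\citep{D26}} &
$\Omega(m^{1/4}/n^2)$ {\footnotesize(\cref{thm:few-lower})}\\
\bottomrule
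\end{tabularx}
\caption{Deletion bounds when an entire valuation is protected. Here $\eps$ and
$\beta$ are small constants, $m\ge n\log n$, and $\delta=1/m$ below the first
row. The upper bound for coalitions assumes $t\le n/\operatorname{polylog}m$.
All lower bounds use binary utilities.}
\label{tab:results}
\end{table}

\subsection{Technical overview}

\paragraph{Prescribing the values of the bundles.}
The mechanism of \cref{thm:main} first draws a \emph{target} $T_j\in\R^n$ for
each bundle $j$. Coordinate $i$ says how far agent $i$'s value for that bundle
should be from her equal share. The targets sum to zero and are exactly
envy-free. We then assign the goods one at a time, with a linear feedback that
steers each bundle to within $\widetilde O(\sqrt n)$ of its target. Since the
feedback is linear and the same for all bundles, the assignment probabilities
sum to one automatically. Each bundle, viewed alone, depends only on the
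valuation matrix and its own target.

Steering uses agent $i$'s valuation very directly. Nevertheless, if coordinate
$i$ of the target fluctuates as it would for a bundle that nobody steers, then
averaging over it erases the effect of row $i$. We prove this by comparing the
likelihood ratio with a telescoping product of Gaussian densities.

\paragraph{Envy-free targets with uninformative marginals.}
Two nearly identical agents need nearly identical targets, yet neither target
should reveal that the other agent exists. We obtain both properties by
evaluating the gradient of a smooth random function at each agent's normalized
valuation. This gradient is a standard Gaussian at every point. The envy it
creates between two agents is quadratic in their distance, so a small push of
each bundle toward its owner outweighs it.

The targets must also sum to zero. If most agents agree, subtracting the mean
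destroys the required randomness. We therefore shrink the variance in popular
directions, using a variant of Lewis weights. Afterwards most pairs of agents
are nearly orthogonal, and subtracting the mean is harmless. One agent has
little influence on the resulting covariance, measured in trace norm.

\paragraph{Coalitions.}
Correlated targets can be detected by comparing two bundles. Our second
mechanism instead tilts the assignment by the logarithmic scoring rule, and
controls each bundle only in directions determined by its owner. Agents
interact through an average of $n$ terms, whose small fluctuations bound what a
coalition can learn.

\paragraph{The lower bounds.}
Give three agents slightly perturbed copies of one random valuation. Privacy
limits how much they can gain from the others, and prevents each bundle from
exploiting its owner's perturbation. Their six envy constraints are then nearly
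tight, so the first agent values the other two bundles almost equally. The two
owners can jointly detect this coincidence. For the second bound, identical
agents force an almost exact equal split, and with few agents group privacy
carries this event to a profile in which nobody holds the valuation.

\subsection{Related work}
Privacy against the coalition of all other agents is \emph{joint} differential
privacy \citep{KPRU14}. \citet{HHRRW14} used it for welfare maximization when
goods have many copies. \citet{KMRR15} separated marginal from joint privacy
for Pareto-efficient exchange, in markets with few types of goods. Our goods
are distinct and must all be allocated. We know of no earlier result on
envy-freeness under marginal privacy.

Several of our ingredients adapt known ideas. Passing from additive error to
deletions through an agent's most valuable goods follows \citet{MS22} and
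\citet{D26}. The steering rule is a discrete Brownian bridge in the spirit of
\citet{Fol85}, related to the balancing walks of \citet{ALS21} and
\citet{LSS22}. The covariance is related to the normalizations of
\citet{Tyl87} and \citet{For02}, and its contraction and monotonicity arguments
follow those of \citet{CP15} for Lewis weights. Sampling from a Gaussian with
stable parameters is a known route to privacy \citep{KMV22,BHS23}.
\citet{FWVP24} derived envy-free fractional allocations from proper scoring
rules.

\section{Preliminaries}\label{sec:prelim}
There are $n\ge2$ agents and $m\ge2$ goods, and $[r]=\{1,\ldots,r\}$. The
parameters $0<\eps\le1$ and $0<\beta,\delta<1/2$ are public. Throughout,
\[
 L=\log\frac{100nm}{\beta\delta},\qquad
 \kappa=\frac1n\left(1-\frac1n\right)\in\left[\frac1{2n},\frac1n\right].
\]
We use $C$ for universal constants, not necessarily the same at each
occurrence. We write $\one_k$ for the $k$th unit vector, $x_{-i}$ for $x$
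without coordinate $i$, $\norm\cdot$ for the Euclidean norm, $\norm\cdot_F$ for
the Frobenius norm, and $\preceq$ for the semidefinite order. For $x\in\R^m$
and $S\subseteq[m]$, let $x(S)=\sum_{g\in S}x(g)$.

\subsection{Differential privacy}
A profile consists of valuations $v_1,\ldots,v_n\in\R_{\ge0}^m$. A mechanism
maps it to a random allocation, that is, a partition $(A_1,\ldots,A_n)$ of all
the goods. Two laws $P,Q$ are \emph{$(\eps,\delta)$-indistinguishable} if
$P(\mathcal E)\le e^\eps Q(\mathcal E)+\delta$ and
$Q(\mathcal E)\le e^\eps P(\mathcal E)+\delta$ for all events $\mathcal E$.

A mechanism is \emph{$(\eps,\delta)$-DP against coalitions of size $t$} if the
following holds. For every $K\subseteq[n]$ with $|K|\le t$, every $i\notin K$,
and every two profiles that differ only in $v_i$, the two laws of
$(A_j)_{j\in K}$ are $(\eps,\delta)$-indistinguishable. The case $t=1$ is
\emph{marginal} DP, and $t=n-1$ is joint DP.

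Indistinguishability survives postprocessing. A chain of
$(\eps_k,\delta_k)$-indistinguishable laws with $\sum_k\eps_k\le1$ has
$(\sum_k\eps_k,e\sum_k\delta_k)$-indistinguishable endpoints. We also use
\emph{group privacy}: if $k$ valuations outside $K$ change, an event of
probability $p$ for the coalition's bundles keeps probability at least
$e^{-k\eps}p-k\delta$. All three facts follow directly from the definition.

\subsection{Fairness}
An allocation is EF$c$ if for all $i,j$ there is $H\subseteq A_j$ with
$|H|\le c$ and $v_i(A_i)\ge v_i(A_j\setminus H)$.

A \emph{sequential assignment} may first draw auxiliary randomness, and then
allocates goods $1,\ldots,m$ in order. Conditional on the past, every agent
must receive the current good with probability in $[1/(2n),3/(2n)]$. The next
lemma lets us work with a matrix $B\in[0,1]^{n\times m}$, whose rows we denote
by $B_1,\ldots,B_n$.

\begin{lemma}[From additive envy to deletions]\label[lemma]{lem:heads}
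Let $E\ge3L$ be public. Suppose that a sequential assignment with input
$B\in[0,1]^{n\times m}$ is $(\eps,\delta)$-DP against coalitions of size $t$,
and that with probability at least $1-\beta/2$ it satisfies
$B_i(A_j)-B_i(A_i)\le E$ for all $i,j$. Then there is a mechanism for
nonnegative additive utilities with the same privacy that is EF$c$, for
$c=O(E)$, with probability at least $1-\beta$.
\end{lemma}
\begin{proof}
Let $q=\lceil8nE\rceil$. If $q>m$, return a fixed partition into bundles of at
most $\lceil m/n\rceil=O(E)$ goods. Otherwise let $H_i$ be agent $i$'s $q$ most
valuable goods, with ties broken by label, and let $h_i$ be the least value in
$H_i$. Set $B_i=1$ on $H_i$ and $B_i=v_i/h_i$ elsewhere, with $0/0=0$. Run the
sequential assignment. Row $B_i$ depends only on $v_i$, so privacy is
preserved.

The count $|H_i\cap A_j|$ lies stochastically between
$\operatorname{Bin}(q,1/(2n))$ and $\operatorname{Bin}(q,3/(2n))$. By Chernoff's
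bound, all these counts lie in $[E,26E]$ except with probability
$2n^2e^{-E}\le\beta/2$. When they do and the envy bound holds,
\[
 v_i(A_i)\ge h_iB_i(A_i)\ge h_i\bigl(B_i(A_j)-|H_i\cap A_j|\bigr)
 =v_i(A_j\setminus H_i).\qedhere
\]
\end{proof}

\subsection{Concentration and closeness}
We use the following standard martingale bounds \citep{Fre75}.

\begin{lemma}[Martingale bounds]\label[lemma]{lem:freedman}
Let $Y$ be a sum of martingale differences that are bounded in absolute value
by $b$, and whose conditional variances always sum to at most $s^2$. Then
$\E e^{\theta Y}\le e^{\theta^2s^2}$ for $|\theta|\le1/b$. Moreover,
$|Y|\le C(s\sqrt L+bL)$ except with probability $e^{-10L}$.
\end{lemma}

Call two laws \emph{$\eps_0$-close} if they are
$(\eps_0,e^{-2L})$-indistinguishable.

\begin{lemma}[Criteria for closeness]\label[lemma]{lem:close}
Let $0<\eps_0\le1$, and let $C$ be sufficiently large. Laws $P$ and $Q$ are
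$\eps_0$-close in each of the following cases.

\emph{(i)} An event $\mathcal G$ has probability at least $1-e^{-3L}$ under
both laws, the laws are equivalent on $\mathcal G$, and
$\Lambda=\log(dP/dQ)$ satisfies
$\E_P[\one_{\mathcal G}e^{\theta\Lambda}]\le e^L$ for $\theta=\pm5L/\eps_0$.

\emph{(ii)} $P=\N(\mu,FF^\top)$ and $Q=\N(\mu',\Sigma')$, where $F$ is
invertible and
\[
 \norm{F^{-1}(\mu'-\mu)}+\norm{F^{-1}\Sigma'F^{-\top}-I}_F\le\frac{\eps_0}{CL}.
\]

\emph{(iii)} $P$ and $Q$ are laws of finite sequences whose conditional
distributions at step $g$ satisfy $Q_g=(1+x_g)P_g$, where along every history
$|x_g|\le\eps_0/(CL)$ and $\sum_g\E_{P_g}x_g^2\le\eps_0^2/(CL)$.
\end{lemma}
\begin{proof}
(i) Markov's inequality gives $P(\mathcal G,\Lambda>\eps_0)\le e^{-4L}$ and
\[
 Q(\mathcal G,\Lambda<-\eps_0)
 =\E_P\bigl[\one_{\mathcal G}\one_{\{\Lambda<-\eps_0\}}e^{-\Lambda}\bigr]
 \le e^{-4L+1}.
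\]
Each of the two required inequalities follows by discarding one of these
events together with the complement of $\mathcal G$.

(ii) After an affine change of variables, $P=\N(0,I)$ and $Q$ is the product of
the laws $\N(\mu_k,1+d_k)$. Let $\rho^2=\sum_k(\mu_k^2+d_k^2)$. Expanding the
densities gives
\[
 \Lambda(x)=\sum_k\left[-\frac{d_k(x_k^2-1)}{2(1+d_k)}
 -\frac{\mu_kx_k}{1+d_k}\right]+O(\rho^2).
\]
Hence $\log\E_Pe^{\theta\Lambda}=O(\theta^2\rho^2)$ when $|\theta|\ge1$ and
$|\theta|\rho$ is below a small constant. Apply (i).

(iii) Since $\E_{P_g}x_g=0$, we have
$\E_{P_g}(1+x_g)^{-\theta}\le1+O(\theta^2\E_{P_g}x_g^2)$ for
$\theta=\pm5L/\eps_0$. Iterating over $g$ gives $\E_Pe^{\theta\Lambda}\le e^L$,
and (i) applies.
\end{proof}

\section{Privacy against a single agent}\label{sec:main}

\begin{theorem}[Marginally private envy-freeness]\label{thm:main}
There is a universal constant $C$ such that the following holds whenever
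$n\ge CL^7/\eps^4$. For nonnegative additive utilities, a marginally
$(\eps,\delta)$-DP mechanism always returns a complete allocation and, with
probability at least $1-\beta$, achieves EF$c$ with
\[
 c=O\!\left(\frac{\sqrt n\,L^3}{\eps}\right).
\]
It runs in time polynomial in $n$ and $m$ in the model of \cref{sec:time}.
\end{theorem}

We first show how to steer a bundle to a target, and when this hides a row of
the matrix. We then construct suitable targets and assemble the mechanism.

\subsection{Steering a bundle to a target}\label{sec:steer}
Fix $R\ge1$ and $B\in[0,1]^{d\times m}$ with $d\le\max\{n,m\}$. Let
$a_1,\ldots,a_m$ be the columns of $B$. For $1\le g\le m+1$, define
\[
 \Gamma_g=R^2I+\kappa\sum_{h\ge g}a_ha_h^\top,\qquad
 \norm x_{(g)}=\bigl(x^\top\Gamma_g^{-1}x\bigr)^{1/2},\qquad
 \omega=\frac{\sqrt d}{R}.
\]
Apart from the term $R^2I$, the matrix $\Gamma_g$ is the covariance of the
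value of a random $1/n$ share of the remaining goods. The norms increase with
$g$, and $\norm{a_h}_{(g)}\le\omega$ for all $g,h$.

We track a \emph{deficit} $D_g\in\R^d$. Given $D_1$ and real numbers
$\xi_1,\ldots,\xi_m$, let
\begin{equation}\label{eq:bridge}
 \varphi_g=a_g^\top\Gamma_g^{-1}D_g,\qquad
 D_{g+1}=D_g-a_g(\kappa\varphi_g+\xi_g).
\end{equation}
Call a random vector \emph{admissible} if it is Gaussian, possibly degenerate,
with covariance $\preceq2\Gamma_1$ and with mean $\mu$ satisfying
$\norm\mu_{(1)}\le14\sqrt L$.

\begin{lemma}[The deficit stays small]\label[lemma]{lem:bridge}
Suppose $\omega\le L^{-1/2}$, and let $y_g=\Gamma_g^{-1}D_g$.

\emph{(i)} We have $y_{g+1}=y_g-\Gamma_{g+1}^{-1}a_g\xi_g$ and
$\kappa\sum_g\norm{a_g}_{(g)}^2\le dL$.

\emph{(ii)} For all $x$ and $g$,
\[
 \kappa\sum_{h<g}\bigl(x^\top\Gamma_{h+1}^{-1}a_h\bigr)^2\le2\norm x_{(g)}^2,
 \qquad
 \max_{h<g}\bigl|x^\top\Gamma_{h+1}^{-1}a_h\bigr|\le\omega\norm x_{(g)}.
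\]

\emph{(iii)} Let $D_1$ be admissible. Let $\xi_g=X_g-p_g$, where
$X_g\in\{0,1\}$ has conditional mean $p_g\le3/(2n)$ given a past that includes
$D_1$. Except with probability $e^{-7L}$, for all $g$ and $k$,
\[
 |\varphi_g|\le C\sqrt L\norm{a_g}_{(g)},\qquad
 |y_g(k)|\le C\sqrt L\norm{\one_k}_{(g)},\qquad
 \norm{D_{m+1}}_\infty\le CR\sqrt L.
\]
\end{lemma}
\begin{proof}
The identity in (i) follows from $D_g-\kappa a_g\varphi_g=\Gamma_{g+1}y_g$.
Also,
\[
 \kappa\norm{a_g}_{(g)}^2=1-\frac{\det\Gamma_{g+1}}{\det\Gamma_g}
 \le\log\frac{\det\Gamma_g}{\det\Gamma_{g+1}}.
\]
These terms sum to at most $\log\det(\Gamma_1/R^2)\le d\log(1+m)\le dL$.

For (ii), the Sherman--Morrison formula gives
\[
 \Gamma_{h+1}^{-1}-\Gamma_h^{-1}
 =\frac{\kappa\,\Gamma_{h+1}^{-1}a_ha_h^\top\Gamma_{h+1}^{-1}}
        {1+\kappa\norm{a_h}_{(h+1)}^2}.
\]
The denominator is at most two, so the first bound telescopes. The second is
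the Cauchy--Schwarz inequality.

For (iii), fix $x$ and $g$. Each $\xi_h$ has conditional variance at most
$3\kappa$. By (i), (ii) and \cref{lem:freedman},
$|x\cdot(y_g-y_1)|\le C\sqrt L\norm x_{(g)}$ except with probability
$e^{-10L}$. Admissibility gives the same bound for the Gaussian variable
$x\cdot y_1$. Take a union bound over $x=a_g$ and $x=\one_k$, and note that
$D_{m+1}=R^2y_{m+1}$.
\end{proof}

For a random target $T\in\R^d$, let $\Steer(B,T)$ be the law of the following
random set, identified with its indicator $X\in\{0,1\}^m$. Start from $D_1=T$.
At step $g$, put $p_g=1/n+\kappa\varphi_g$ if $|\varphi_g|\le1/2$, and
$p_g=1/n$ otherwise. Set $X_g=1$ with probability $p_g$, and apply
\eqref{eq:bridge} with $\xi_g=X_g-p_g$. Until the second case occurs,
\begin{equation}\label{eq:deficit}
 D_g=T-\sum_{h<g}a_h\left(X_h-\frac1n\right).
\end{equation}

\subsection{Averaging out one row}\label{sec:forget}
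The next lemma is the source of privacy. Its requirement on $\omega$ is only
polylogarithmic because we compare two processes that differ in one row, and
never need a Gaussian approximation in all $d$ dimensions.

\begin{lemma}[Averaging out one row]\label[lemma]{lem:forget}
Let $0<\eps_0\le1$ and $\omega\le\eps_0/(CL^{5/2})$, for $C$ sufficiently
large. Let $B^-$ be $B$ without row $i$. Suppose that $T$ is admissible, and
that the conditional law of $T(i)$ given $T_{-i}$ is the same as under
$\N(0,\Gamma_1)$. Then $\Steer(B,T)$ and $\Steer(B^-,T_{-i})$ are
$\eps_0$-close.
\end{lemma}
\begin{proof}
\emph{Separating row $i$.}
For any $(T,X)$, define $D_g$ by \eqref{eq:deficit}. Let $\varphi_g$ be as in
\eqref{eq:bridge}, and let $\varphi_g^-$ be its analogue for $B^-$ and
$(D_g)_{-i}$. In this proof, $p_g=1/n+\kappa\varphi_g$ and
$p_g^-=1/n+\kappa\varphi_g^-$. Define
\[
 s_g=\frac1{(\Gamma_g^{-1})_{ii}},\quad
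 r_g=s_g(\Gamma_g^{-1}D_g)_i,\quad
 z_g=s_g(\Gamma_g^{-1}a_g)_i,\quad
 z'_g=s_{g+1}(\Gamma_{g+1}^{-1}a_g)_i.
\]
Thus $s_g\in[R^2,(1+m)R^2]$ is the conditional variance of coordinate $i$ under
$\N(0,\Gamma_g)$, and $r_g$ is the corresponding regression residual of $D_g$.
By hypothesis, $r_1\sim\N(0,s_1)$ independently of $T_{-i}$.

Put $\psi_g=z_gr_g/s_g$ and $\lambda_g=z_g^2/s_g$. Block inversion of
$\Gamma_g$ gives $\varphi_g=\varphi_g^-+\psi_g$ and
$\lambda_g\le\norm{a_g}_{(g)}^2\le\omega^2$. We also have
\[
 \Gamma_{g+1}^{-1}-\Gamma_g^{-1}
 =\kappa\Gamma_{g+1}^{-1}a_ga_g^\top\Gamma_g^{-1},\qquad
 \Gamma_{g+1}^{-1}a_g=\frac{\Gamma_g^{-1}a_g}{1-\kappa\norm{a_g}_{(g)}^2}.
\]
Reading off coordinate $i$ yields
\begin{equation}\label{eq:schur}
 s_g-s_{g+1}=\kappa z_gz'_g,\qquad
 s_{g+1}=(1+O(\omega^2))s_g,\qquad z'_g=(1+O(\omega^2))z_g.
\end{equation}
In particular,
\begin{equation}\label{eq:lambda-sum}
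 \kappa\sum_g\lambda_g\le2\sum_g\frac{s_g-s_{g+1}}{s_g}
 \le2\log\frac{s_1}{s_{m+1}}\le2L.
\end{equation}
Coordinate $i$ of \cref{lem:bridge}(i), with $\xi_g=X_g-p_g$, gives
\begin{equation}\label{eq:residual}
 r_{g+1}=\frac{s_{g+1}}{s_g}r_g-z'_g(X_g-p_g^--\kappa\psi_g)
 =r_g-z'_g(X_g-p_g^-).
\end{equation}

\emph{Two joint laws.}
Let $P$ be the law of $(T,X)$ when we steer with $B$. Define $Q$ by drawing
$T_{-i}$, steering with $B^-$, and then drawing $r_{m+1}\sim\N(0,s_{m+1})$
independently. This determines $r_1$ through \eqref{eq:residual}, and hence
$T(i)$. It suffices to show that $P$ and $Q$ are $\eps_0$-close.

For a large constant $C_1$, let $\Phi=C_1\omega\sqrt L$. Call step $g$
\emph{good} if
\[
 |\varphi_g^-|\le\Phi,\qquad |r_g|\le C_1\sqrt{Ls_g}.
\]
At a good step, $|\psi_g|\le C_1\sqrt{L\lambda_g}\le\Phi$, so
$|\varphi_g|\le2\Phi\le1/2$. Let $\mathcal G$ be the event that all steps are
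good. On $\mathcal G$, the two procedures use exactly the probabilities $p_g$
and $p_g^-$.

\Cref{lem:bridge}(iii) gives $P(\mathcal G)\ge1-e^{-3L}$, since
$r_g=s_gy_g(i)$ and $\varphi_g^-=\varphi_g-\psi_g$. The vector $T_{-i}$ is
admissible for $B^-$, so the same lemma bounds all $\varphi_g^-$ under $Q$. On
that event, $r_g=r_{m+1}+\sum_{h\ge g}z'_h\xi_h^-$, where the $\xi_h^-$ are the
martingale differences of the second procedure. By \eqref{eq:schur}, this sum
has total conditional variance $O(s_g)$ and increments $O(\omega\sqrt{s_g})$.
\Cref{lem:freedman} then gives $Q(\mathcal G)\ge1-e^{-3L}$.

\emph{The likelihood ratio.}
Let $f_s$ be the density of $\N(0,s)$. For fixed $(T_{-i},X)$, the map
$r_1\mapsto r_{m+1}$ is a translation. On $\mathcal G$, we therefore have
$\log(dP/dQ)=\sum_g\Lambda_g(X_g)$, where
\[
 \Lambda_g(x)=\log\frac{p_g^{\,x}(1-p_g)^{1-x}}{(p_g^-)^x(1-p_g^-)^{1-x}}
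 +\log\frac{f_{s_g}(r_g)}{f_{s_{g+1}}\bigl(r_g-z'_g(x-p_g^-)\bigr)}.
\]
Indeed, the second terms telescope to
$\log(f_{s_1}(r_1)/f_{s_{m+1}}(r_{m+1}))$.

Fix a good step, drop its index, and write $s'=s_{g+1}$ and $\chi=x-p^-$. Both
$p(1-p)$ and $p^-(1-p^-)$ equal $\kappa(1+O(\Phi))$. The first term of
$\Lambda$ is
\[
 \log\left(1+\frac{\kappa\psi\chi}{p^-(1-p^-)}\right).
\]
It increases by $\psi(1+O(\Phi))$ as $x$ goes from zero to one. Its mean for
$x\sim\operatorname{Ber}(p)$ is a Kullback--Leibler divergence, equal to
$\tfrac12\kappa\psi^2(1+O(\Phi))$. The second term is
\[
 \frac12\log\frac{s'}s+\frac{r^2(s-s')}{2ss'}-\frac{rz'}{s'}\chi
 +\frac{z'^2}{2s'}\chi^2.
\]
By \eqref{eq:schur}, these four summands equal
\[
 -\frac{\kappa\lambda}2,\qquad\frac{\kappa\psi^2}2,\qquad-\psi\chi,\qquad
 \frac{\lambda\chi^2}2,
\]
each up to a factor $1+O(\Phi)$ that does not depend on $x$. For
$x\sim\operatorname{Ber}(p)$, we have $\E\chi=\kappa\psi$ and
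$\E\chi^2=\kappa(1+O(\Phi))$. The leading terms cancel both in the increment
and in the mean, leaving
\[
 |\Lambda(1)-\Lambda(0)|\le C(\Phi|\psi|+\lambda)\le C\Phi\sqrt{L\lambda},
 \qquad
 |\E\Lambda|\le C\Phi\kappa(\psi^2+\lambda)\le C\Phi L\kappa\lambda.
\]

Whether a step is good is known before $X_g$ is drawn. Stop
$\sum_g\Lambda_g(X_g)$ just before the first step that is not good. By
\eqref{eq:lambda-sum}, the stopped sum under $P$ is a term of size at most
$C\Phi L^2$ plus a martingale with increments at most $C\Phi^2$ and total
conditional variance at most $C\Phi^2L^2$. Our hypothesis makes $\Phi$ an
arbitrarily small constant multiple of $\eps_0/L^2$. For $\theta=\pm5L/\eps_0$,
\cref{lem:freedman} thus bounds the exponential moment of $\theta$ times the
stopped sum by
\[
 \exp\bigl(C|\theta|\Phi L^2+C\theta^2\Phi^2L^2\bigr)\le e^L.
\]
\Cref{lem:close}(i) completes the proof.
\end{proof}

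\subsection{A stable covariance}\label{sec:lewis}
Now let $d=n$ and $\Gamma=\Gamma_1$. For $w\in\R_{\ge0}^n$, put
\[
 S(w)=\bigl(\Gamma^{-1}+\diag(w)\bigr)^{-1}\preceq\Gamma.
\]
Given $0<\alpha\le1/10$ and $J\subseteq[n]$, consider the equations
\begin{equation}\label{eq:lewis}
 w_k=\frac{\alpha}{R^2}\left(\frac{S(w)_{kk}}{R^2}\right)^{1/L-1}\quad(k\in J),
 \qquad w_k=0\quad(k\notin J).
\end{equation}
Without the term $1/L$ in the exponent, they would say that
$w_kS(w)_{kk}=\alpha$. This term changes the products by only a constant
factor, and makes the solution stable.

\begin{lemma}[Stable weights]\label[lemma]{lem:lewis}
\emph{(i)} The equations \eqref{eq:lewis} have a unique solution, and it
satisfies $\alpha/2\le w_kS(w)_{kk}\le e\alpha$ for $k\in J$.

\emph{(ii)} Let $w$ and $w^\circ$ be the solutions for $J=[n]$ and
$J=[n]\setminus\{i\}$, and put $S=S(w)$ and $S^\circ=S(w^\circ)$. Then
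\[
 \norm{(S^\circ)^{-1/2}S(S^\circ)^{-1/2}-I}_F\le e\alpha L.
\]
\end{lemma}
\begin{proof}
(i) If $\lambda^{-1}w\le w'\le\lambda w$, then
$\lambda^{-1}S(w)\preceq S(w')\preceq\lambda S(w)$. The right side of
\eqref{eq:lewis} is therefore a contraction with factor $1-1/L$ in the metric
$\max_{k\in J}|\log(w_k/w'_k)|$, and has a unique fixed point. Let
\[
 \tau_k=w_kS(w)_{kk}=\alpha\bigl(S(w)_{kk}/R^2\bigr)^{1/L}.
\]
Since $S(w)_{kk}\le\Gamma_{kk}\le e^LR^2$, we have $\tau_k\le e\alpha$. Since
$\Gamma\succeq R^2I$, we have $S(w)_{kk}\ge(R^{-2}+w_k)^{-1}$. This rearranges
to $S(w)_{kk}/R^2\ge1-\tau_k\ge1/2$, so $\tau_k\ge\alpha/2$.

(ii) The map in \eqref{eq:lewis} preserves the coordinatewise order. Iterate
its version for $J=[n]$ starting from $w^\circ$. The first step raises
coordinate $i$ and fixes the others, so the iterates increase to $w$. Hence
$S\preceq S^\circ$ and
\[
 \Delta=I-(S^\circ)^{-1/2}S(S^\circ)^{-1/2}\succeq0.
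\]
Let $u_k=(S^\circ)^{1/2}\one_k/\sqrt{S^\circ_{kk}}$,
$\tau_k^\circ=w_k^\circ S^\circ_{kk}$, and
$x_k=u_k^\top\Delta u_k=1-S_{kk}/S^\circ_{kk}\in[0,1)$. For $k\ne i$, the
equations give $w_k=w_k^\circ(1-x_k)^{1/L-1}$. By concavity,
\[
 (w_k-w_k^\circ)S_{kk}=\tau_k^\circ\bigl[(1-x_k)^{1/L}-(1-x_k)\bigr]
 \le\left(1-\frac1L\right)\tau_k^\circ x_k.
\]
Moreover,
$\sum_k\tau_k^\circ u_ku_k^\top
=(S^\circ)^{1/2}\diag(w^\circ)(S^\circ)^{1/2}\preceq I$, so
$\sum_k\tau_k^\circ x_k\le\tr\Delta$. It follows that
\[
 \tr\Delta=\tr\bigl(S\diag(w-w^\circ)\bigr)
 \le w_iS_{ii}+\left(1-\frac1L\right)\tr\Delta.
\]
Thus $\norm\Delta_F\le\tr\Delta\le e\alpha L$.
\end{proof}

\subsection{Envy-free Gaussian targets}\label{sec:targets}
Set $\eta=7\sqrt L$. For a positive definite matrix $S$, define the reference
law
\[
 \nu_j(S)=\N\!\left(\frac{\eta S\one_j}{\sqrt{S_{jj}}},\,S\right).
\]
We want envy-free targets that sum to zero and have nearly these marginals.

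Draw independent standard Gaussians $\zeta$ and $G_{abc}$, for $a,b,c\in[n]$.
Let $f(u)=\sum_{a,b,c}G_{abc}u_au_bu_c$. For a unit vector $u\in\R^n$, put
\[
 Y(u)=\nabla f(u)-2f(u)u,\qquad Z(u)=\frac{Y(u)+\sqrt2\,\zeta u}{\sqrt3}.
\]
The vector $Y(u)$ is the gradient of the $1$-homogeneous function
$f(u)/\norm u^2$. Take a Cholesky factorization $S=FF^\top$, and define unit
vectors $u_k=F^\top\one_k/\sqrt{S_{kk}}$. Let $\bar u$ and $\bar Z$ be the
averages of $u_k$ and $Z(u_k)$ over $k\in[n]$. The targets are
\begin{equation}\label{eq:targets}
 T_j=F\bigl(Z(u_j)-\bar Z+\eta(u_j-\bar u)\bigr),\qquad j\in[n].
\end{equation}

\begin{lemma}[Envy-free targets]\label[lemma]{lem:targets}
Let $\alpha\le1/\eta^2$ and $S=S(w)$, where $w_kS_{kk}\ge\alpha/4$ for all $k$.
The targets \eqref{eq:targets} sum to zero. Except with probability $e^{-2L}$,
they satisfy $T_j(i)\le T_i(i)$ for all $i,j$. Each $T_j$ is Gaussian, and
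\begin{equation}\label{eq:target-law}
 \norm{F^{-1}\E T_j-\eta u_j}+\norm{F^{-1}\Cov(T_j)F^{-\top}-I}_F
 \le\frac{C}{\alpha\sqrt n}.
\end{equation}
\end{lemma}
\begin{proof}
The sum is zero by construction. Let $u,u'$ be unit vectors and
$\rho=u\cdot u'$. Differentiating $\E f(u)f(u')=(u\cdot u')^3$ gives
\begin{equation}\label{eq:cross}
 \E\,Y(u)Y(u')^\top
 =3\rho^2I+6\rho\,u'u^\top-6\rho^2(uu^\top+u'u'^\top)+4\rho^3uu'^\top.
\end{equation}
In particular, $\Cov Y(u)=3I-2uu^\top$, and so $Z(u)\sim\N(0,I)$.

\emph{Envy.}
By \eqref{eq:cross}, the variables $u\cdot Y(u)$ and $u\cdot Y(u')$ have
variances $1$ and $3-2\rho^2$, and covariance $3\rho^2-2\rho^4$. Their
difference has variance $4(1-\rho^2)^2$. Hence $u\cdot(Z(u')-Z(u))$ is a
centered Gaussian with variance
\[
 \frac{4(1-\rho^2)^2+2(1-\rho)^2}{3}\le6(1-\rho)^2.
\]
For $\rho=u_i\cdot u_j$, we have
\[
 \frac{T_j(i)-T_i(i)}{\sqrt{S_{ii}}}
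 =u_i\cdot\bigl(Z(u_j)-Z(u_i)\bigr)-\eta(1-\rho).
\]
This is positive with probability at most $e^{-\eta^2/12}\le e^{-4L}$. Take a
union bound over the pairs.

\emph{Marginals.}
Since $\sum_kw_kS_{kk}u_ku_k^\top=F^\top\diag(w)F\preceq I$, every unit vector
$u$ satisfies
\[
 \frac1n\sum_k(u\cdot u_k)^2\le\sigma^2,\qquad\text{where }
 \sigma^2=\frac4{\alpha n}.
\]
Consequently, $n^{-1}\sum_k|u\cdot u_k|\le\sigma$ and $\norm{\bar u}\le\sigma$.
Average \eqref{eq:cross} over $u'=u_1,\ldots,u_n$. Its first term contributes
at most $3\sqrt n\sigma^2$ in Frobenius norm, and the others contribute
$O(\sigma)$. The variable $\zeta$ contributes a multiple of $u\bar u^\top$.
Thus
\[
 \norm{\E\,Z(u)\bar Z^\top}_F\le\sqrt n\,\sigma^2+C\sigma
 \le\frac{C}{\alpha\sqrt n}.
\]
Averaging over $u=u_1,\ldots,u_n$ gives the same bound for $\Cov\bar Z$. These
two bounds control $\Cov(Z(u_j)-\bar Z)-I$. The error in the mean is
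$\eta\norm{\bar u}\le\eta\sigma\le2/(\alpha\sqrt n)$.
\end{proof}

\subsection{The allocation algorithm}
For a sufficiently large universal constant $C_0$, set
\[
 R=\frac{C_0\sqrt n\,L^{5/2}}{\eps},\qquad
 \alpha=\frac{\eps}{C_0L^{5/2}}.
\]
The constant in the hypothesis $n\ge CL^7/\eps^4$ is chosen after $C_0$.

\begin{algorithm}[ht]
\caption{Marginally private allocation}\label[algorithm]{alg:main}
\small
\begin{algorithmic}[1]
\Require $B\in[0,1]^{n\times m}$.
\State Compute weights $\widetilde w$ within a factor $e^{\pm\alpha/\sqrt n}$
of the solution of \eqref{eq:lewis} for $J=[n]$.
\State Draw targets \eqref{eq:targets} using $\widetilde S=S(\widetilde w)$,
and set $D_{j1}\gets T_j$ for all $j$.
\For{$g=1,\ldots,m$}
 \State $\varphi_{jg}\gets a_g^\top\Gamma_g^{-1}D_{jg}$ for all $j$.
 \State If $|\varphi_{jh}|\le1/2$ for all $j$ and all $h\le g$, set
 $p_{jg}\gets1/n+\kappa\varphi_{jg}$; otherwise set $p_{jg}\gets1/n$.
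 \State Give $g$ to one agent, drawn from $(p_{jg})_{j\in[n]}$. Let $X_{jg}$
 indicate that $j$ receives it.
 \State $D_{j,g+1}\gets D_{jg}-a_g(\kappa\varphi_{jg}+X_{jg}-p_{jg})$ for all $j$.
\EndFor
\State Tell each agent her own bundle.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of \cref{thm:main}]
Say that \cref{alg:main} \emph{fails} if some $|\varphi_{jg}|$ exceeds $1/2$.
Before a failure, \eqref{eq:deficit} and $\sum_jT_j=0$ give $\sum_jD_{jg}=0$,
and hence $\sum_jp_{jg}=1$. The algorithm is therefore a sequential assignment.

Let $w$ and $S=S(w)$ be exact. The matrix $\widetilde S$ lies between
$e^{-\alpha/\sqrt n}S$ and $e^{\alpha/\sqrt n}S$. Thus
$\widetilde w_k\widetilde S_{kk}\ge\alpha/4$, and \cref{lem:targets} applies.
The bound in \eqref{eq:target-law} is an arbitrarily small constant multiple of
$\eps/L$, by our assumption on $n$. Since $\widetilde S\preceq\Gamma$, every
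$T_j$ is admissible.

\emph{Fairness.}
Apply \cref{lem:bridge}(iii) to each bundle. Except with probability
$ne^{-7L}$, the algorithm does not fail, and all final deficits are at most
$CR\sqrt L$ in every coordinate. In that case, \eqref{eq:deficit} gives
\[
 B_i(A_j)-B_i(A_i)\le T_j(i)-T_i(i)+CR\sqrt L.
\]
By \cref{lem:targets}, the additive envy is at most
$E=CR\sqrt L=O(\sqrt nL^3/\eps)$ with probability at least $1-\beta/2$.

\emph{Privacy.}
Fix an observer $j$ and an agent $i\ne j$. Let $B^-$ be $B$ without row $i$,
and let $w^\circ,S^\circ$ be as in \cref{lem:lewis}. We claim that consecutive
laws in the following list are $(\eps/10)$-close:
\begin{gather*}
 \operatorname{law}(A_j),\qquad\Steer(B,T_j),\qquad
 \Steer\bigl(B,\nu_j(\widetilde S)\bigr),\\
 \Steer\bigl(B,\nu_j(S)\bigr),\qquad\Steer\bigl(B,\nu_j(S^\circ)\bigr),\qquad
 \Steer\bigl(B^-,\nu_j(S^\circ)_{-i}\bigr).
\end{gather*}

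Before a failure, the conditional probability that $j$ receives good $g$, given
the entire past, is the one prescribed by $\Steer(B,T_j)$. The first two laws
thus have total variation distance at most $ne^{-7L}$. The second comparison
follows from \eqref{eq:target-law}, \cref{lem:close}(ii), and postprocessing.

For the next two comparisons, suppose that $S_1=FF^\top$ and
$S_2=F(I+\Delta)F^\top$, with $\norm\Delta_F\le1/2$. After multiplication by
$F^{-1}$, the means of $\nu_j(S_1)$ and $\nu_j(S_2)$ are
\[
 \eta u\quad\text{and}\quad\frac{\eta(I+\Delta)u}{\sqrt{1+u^\top\Delta u}},
\]
where $u$ is a unit vector. They differ by at most $C\eta\norm\Delta_F$. We
have $\norm\Delta_F\le2\alpha$ for the pair $S,\widetilde S$, and
$\norm\Delta_F\le e\alpha L$ for the pair $S^\circ,S$ by \cref{lem:lewis}(ii).
Since $\eta\alpha L=7\eps/(C_0L)$, \cref{lem:close}(ii) applies to both pairs.

The law $\nu_j(S^\circ)$ is admissible. Its density with respect to
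$\N(0,\Gamma)$ is proportional to
\begin{equation}\label{eq:density}
 \exp\left(-\frac12\sum_{k\ne i}w_k^\circ T(k)^2
 +\frac{\eta T(j)}{\sqrt{S^\circ_{jj}}}\right).
\end{equation}
This does not involve $T(i)$. The conditional law of $T(i)$ is therefore the
same as under $\N(0,\Gamma)$, and \cref{lem:forget} gives the last comparison.

It remains to see that the last law depends only on $B^-$. Let $\Gamma^-$ be
$\Gamma$ without row and column $i$, which is determined by $B^-$. By
\eqref{eq:density}, the corresponding submatrix of $S^\circ$ is
$((\Gamma^-)^{-1}+\diag(w^\circ_{-i}))^{-1}$. Hence $w^\circ_{-i}$ is the
unique solution of \eqref{eq:lewis} for $\Gamma^-$, and $\nu_j(S^\circ)_{-i}$
is determined by $B^-$ as well.

Two inputs that differ only in row $i$ thus have lists with the same last law.
Chaining the ten comparisons shows that their laws of $A_j$ are
$(\eps,10e^{1-2L})$-indistinguishable, and $10e^{1-2L}\le\delta$.
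\Cref{lem:heads} now proves the theorem. The running time is bounded in
\cref{sec:time}.
\end{proof}

\section{Privacy against coalitions}\label{sec:coalition}

\begin{theorem}[Envy-freeness against coalitions]\label{thm:coalition}
There is a universal constant $C$ such that the following holds whenever
$1\le t\le\eps^2n/(CL^4)$. For nonnegative additive utilities, a mechanism that
is $(\eps,\delta)$-DP against coalitions of size $t$ always returns a complete
allocation and, with probability at least $1-\beta$, achieves EF$c$ with
\[
 c=O\!\left(\frac{L^4}{\eps}\left(1+\frac{\sqrt{tm}}{n}\right)\right).
\]
It runs in time polynomial in $n$ and $m$ in the model of \cref{sec:time}.
\end{theorem}

We again work with $B\in[0,1]^{n\times m}$. Raise every entry below $1/m$ to
$1/m$, which changes each additive envy by at most one. For a sufficiently
large constant $C_0$, assume $t\le\eps^2n/(C_0L^4)$ and set
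\[
 \gamma=\frac{\min\{1,n/\sqrt m\}}{20L},\qquad
 R=\frac{C_0L^{7/2}}{\eps}\left(1+\frac{\sqrt{tm}}n\right),\qquad
 d=\lceil\log_2m\rceil+1\le3L.
\]

\subsection{Scores and truncations}
Define agent $j$'s \emph{score} for good $g$ by
\[
 s_j(g)=\gamma\log\frac{B_j(g)}{B_j([m])},\qquad\text{so that}\quad
 |s_j(g)|\le2\gamma L\le\frac1{10}.
\]
Her \emph{truncations} are the $d$ rows $\min\{2^\ell B_j,1\}$, for
$0\le\ell<d$, where the minimum is taken coordinatewise. The first truncation
is $B_j$ itself. The next lemma says that agent $i$ prefers her own scores to
those of $j$, by a margin that grows with her distance from a truncation of
$j$.

\begin{lemma}[The margin of the scoring rule]\label[lemma]{lem:margin}
For all $i,j$, there is a vector $b$, equal to a truncation of $j$ multiplied
by a number in $(0,4]$, such that
\[
 B_i\cdot(s_i-s_j)\ge\frac\gamma8\norm{B_i-b}^2.
\]
\end{lemma}
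\begin{proof}
Let $\lambda=B_i([m])/B_j([m])\le m$. If $\lambda<2$, put $h=\lambda$.
Otherwise choose $0\le\ell<d$ with $h=\lambda/2^\ell\in[2,4)$. In both cases,
$b=\min\{\lambda B_j,h\}$ is $h$ times a truncation.

Let $\Psi(x,y)=x\log(x/y)-x+y$. We have
$\Psi(x,y)\ge(x-y)^2/(2\max\{x,y\})$, and $\Psi$ increases in $y$ for $y\ge x$.
If $b(g)<\lambda B_j(g)$, then $b(g)=h\ge2>B_i(g)$. Therefore
\[
 \frac{B_i\cdot(s_i-s_j)}\gamma=\sum_g\Psi\bigl(B_i(g),\lambda B_j(g)\bigr)
 \ge\sum_g\Psi\bigl(B_i(g),b(g)\bigr)\ge\frac18\norm{B_i-b}^2.\qedhere
\]
\end{proof}

\subsection{The allocation mechanism}
Apply \cref{sec:steer} separately to each agent's $d\times m$ matrix of
truncations. Write $a_{jg}$, $\Gamma_{jg}$ and $\norm\cdot_{(j,g)}$ for the
resulting columns, matrices and norms. Here
$\omega=\sqrt d/R\le2\eps/(C_0L^3)$. A bar denotes an average over all $n$
agents.

\begin{algorithm}[ht]
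\caption{Allocation that is private against coalitions}
\label[algorithm]{alg:coalition}
\small
\begin{algorithmic}[1]
\Require $B\in[1/m,1]^{n\times m}$.
\State $D_{j1}\gets0\in\R^d$ for all $j$.
\For{$g=1,\ldots,m$}
 \State $\varphi_{jg}\gets a_{jg}^\top\Gamma_{jg}^{-1}D_{jg}$ and
 $x_{jg}\gets s_j(g)+\varphi_{jg}$ for all $j$.
 \State If $\max_j|x_{jg}|\le1/4$, set $p_{jg}\gets1/n+\kappa(x_{jg}-\bar x_g)$;
 otherwise set $p_{jg}\gets1/n$.
 \State Give $g$ to one agent, drawn from $(p_{jg})_{j\in[n]}$. Let $X_{jg}$
 indicate that $j$ receives it.
 \State $\xi_{jg}\gets X_{jg}-p_{jg}$ and
 $D_{j,g+1}\gets D_{jg}-a_{jg}(\kappa\varphi_{jg}+\xi_{jg})$ for all $j$.
\EndFor
\State Tell each agent her own bundle.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of \cref{thm:coalition}]
\Cref{alg:coalition} is a sequential assignment. For a large constant $C_1$,
call step $g$ \emph{good} if
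\begin{equation}\label{eq:good}
 \varphi_{jg}^2\le C_1L\norm{a_{jg}}_{(j,g)}^2\quad\text{for all }j,\qquad
 \bar\varphi_g^{\,2}\le\frac{C_1L}{n^2}\sum_k\norm{a_{kg}}_{(k,g)}^2.
\end{equation}
At a good step, $|x_{jg}|\le1/5$ for all $j$.

\emph{All steps are good.}
\Cref{lem:bridge}(iii) gives the first condition. For the second,
\cref{lem:bridge}(i) gives
\[
 \bar\varphi_g=-\frac1n\sum_{h<g}\sum_kb_{kh}\xi_{kh},\qquad
 b_{kh}=a_{kg}^\top\Gamma_{k,h+1}^{-1}a_{kh}.
\]
The inner sum is the centered value of $b_{kh}$ at the recipient $k$ of good
$h$. It has conditional variance at most $3\kappa\sum_kb_{kh}^2$ and absolute
value at most $2\max_k|b_{kh}|$. The second condition therefore follows from
\cref{lem:bridge}(ii) and \cref{lem:freedman}. All steps are good except with
probability $e^{-3L}$.

\emph{Fairness.}
Let $N_j(g)=\kappa\varphi_{jg}+\xi_{jg}$. When all steps are good,
\[
 B_i(A_j)-B_i(A_i)=-\kappa B_i\cdot(s_i-s_j)+B_i\cdot N_j-B_i\cdot N_i.
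\]
The inner products of $N_j$ with the truncations of $j$ are the coordinates of
$-D_{j,m+1}$. By \cref{lem:bridge}(iii), they are at most $CR\sqrt L$ in
absolute value. This bounds $B_i\cdot N_i$, and also $b\cdot N_j$ for the
vector $b$ of \cref{lem:margin}.

Put $z=\sqrt\kappa\norm{B_i-b}$. \Cref{lem:freedman} bounds
$(B_i-b)\cdot\xi_j$ by $C(z\sqrt L+L)$. By \eqref{eq:good} and
\cref{lem:bridge}(i), $\kappa\sum_g\varphi_{jg}^2\le CL^3$. The
Cauchy--Schwarz inequality then bounds $\kappa(B_i-b)\cdot\varphi_j$ by
$CzL^{3/2}$. With probability at least $1-\beta/2$, all pairs thus satisfy
\[
 B_i(A_j)-B_i(A_i)\le CR\sqrt L+CL^{3/2}z-\frac{\gamma z^2}8
 \le CR\sqrt L+\frac{CL^3}\gamma.
\]
This is of the order claimed for $c$.

\emph{A simulator.}
Fix a coalition $K$ with $|K|\le t$ and an agent $i\notin K$. For $j\in K$, put
$\widehat s_j=s_j-n^{-1}\sum_{k\ne i}s_k$. We define a process that generates
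the coalition's bundles without using row $i$. It starts from
$\widehat D_{j1}=0$, and gives good $g$ to $j\in K$ with probability
\[
 \widehat p_{jg}=\frac1n
 +\kappa\bigl(\widehat s_j(g)+a_{jg}^\top\Gamma_{jg}^{-1}\widehat D_{jg}\bigr),
\]
where the expression in parentheses is clipped to $[-1/2,1/2]$. With the
remaining probability, which is at least $1/2$, the good goes outside $K$. The
update is
\[
 \widehat D_{j,g+1}=\widehat D_{jg}
 -a_{jg}\left(X_{jg}-\frac1n-\kappa\widehat s_j(g)\right).
\]

Evaluate both recursions along the same assignment history, and suppose that
steps $1,\ldots,g$ are good. With $u_h=s_i(h)/n+\bar\varphi_h$, we obtain
\[
 \widehat D_{jg}-D_{jg}=\kappa\sum_{h<g}a_{jh}u_h.
\]
By \eqref{eq:good}, \cref{lem:bridge}(i), and the choice of $\gamma$,
\[
 \kappa\sum_{h\le g}u_h^2
 \le2\kappa m\left(\frac{2\gamma L}n\right)^2+\frac{2C_1dL^2}n
 \le\frac{CL^3}n.
\]
By the Cauchy--Schwarz inequality, each coordinate of $\widehat D_{jg}-D_{jg}$
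is at most $C\sqrt{mL^3}/n$ in absolute value. Hence
\[
 \norm{\widehat D_{jg}-D_{jg}}_{(j,g)}\le\frac{CL^2\sqrt m}{nR}
 \le\frac{C\eps}{C_0L^{3/2}\sqrt t}.
\]
Let $\Delta_{jg}=u_g+a_{jg}^\top\Gamma_{jg}^{-1}(\widehat D_{jg}-D_{jg})$. The
preceding bounds and \cref{lem:bridge}(i) give
\begin{equation}\label{eq:energy}
 |\Delta_{jg}|\le\frac{C\eps}{C_0L^2},\qquad
 \kappa\sum_{j\in K}\sum_{h\le g}\Delta_{jh}^2
 \le\frac{CtL^3}n+\frac{C\eps^2}{C_0^2L}\le\frac{C\eps^2}{C_0L}.
\end{equation}
In particular, no clipping occurs, and
$\widehat p_{jg}-p_{jg}=\kappa\Delta_{jg}$.

\emph{Privacy.}
Let $P$ be the law of the algorithm's assignments. Define a hybrid law $Q$ as
follows. While all steps so far are good, give $g$ to $j\in K$ with probability
$\widehat p_{jg}$, and divide the remaining probability among the other agents
in proportion to $p_{kg}$. From the first step that is not good, use the
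algorithm's probabilities. This is well defined, because \eqref{eq:good} is
determined by the earlier assignments.

Write $Q_g=(1+x_g)P_g$. Before the switch, we have
$|x_g|\le2\max_{j\in K}|\Delta_{jg}|$ and
\[
 \E_{P_g}x_g^2\le(2n+2t)\sum_{j\in K}(\widehat p_{jg}-p_{jg})^2
 \le4\kappa\sum_{j\in K}\Delta_{jg}^2.
\]
After the switch, $x_g=0$. By \eqref{eq:energy} and \cref{lem:close}(iii), $P$
and $Q$ are $(\eps/2)$-close. The switch therefore has $Q$-probability at most
$e\cdot e^{-3L}+e^{-2L}\le2e^{-2L}$. Until it occurs, the coalition's goods
under $Q$ follow the simulator. Their law is thus within total variation
distance $2e^{-2L}$ of a law that does not depend on row $i$. Chaining these
comparisons for two adjacent inputs gives $(\eps,\delta)$-indistinguishability.
\Cref{lem:heads} and \cref{sec:time} finish the proof.
\end{proof}

\section{Lower bounds}\label{sec:lower}
For binary utilities, EF$c$ implies $v_i(A_j)-v_i(A_i)\le c$ for all $i,j$. We
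may always assume $c\ge1$, by considering a profile in which everybody values
the same single good.

\subsection{Two colluding agents}

\begin{theorem}[Lower bound for coalitions]\label{thm:pair-lower}
There is a universal constant $\gamma>0$ with the following property. Let
$2\le t<n$, $\eps,\beta\le\gamma$, and $\delta\le1/m$. If a mechanism is
$(\eps,\delta)$-DP against coalitions of size $t$, and is EF$c$ with
probability at least $1-\beta$ on every binary profile, then
\[
 c=\Omega\!\left(\frac{\sqrt{tm}}{n^{3/2}}\right).
\]
\end{theorem}
\begin{proof}
The constants $C$ below do not depend on $\gamma$, which we fix at the end. Put
\[
 q=\frac mn,\qquad\theta=\frac{\gamma t}{n^2},\qquad
 s=\sqrt{\theta q}=\sqrt{\frac{\gamma tm}{n^3}}.
\]
We show that $c>\gamma s$. Suppose otherwise. Then $s\ge1/\gamma$ because
$c\ge1$. It follows that $q\ge\gamma^{-3}$, $\delta\le\gamma$, and $c\le q/12$.

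Draw $u\in\{-1,1\}^m$ uniformly. For $a\in\{1,2,3\}$, obtain $x_a$ from $u$ by
flipping each coordinate independently with probability $\theta$, and let
$v_a=(1+x_a)/2$. All other agents value every good at one. Put
$\rho=(1-2\theta)^2\ge1-4\theta$. Given $x_a$, the coordinates of $x_b$, for
$b\ne a$, are independent with means $\rho x_a(g)$ and variance
$1-\rho^2\le8\theta$.

For a coalition $K$, the \emph{$K$-blind experiment} runs the mechanism with
the valuations of $\{1,2,3\}\setminus K$ replaced by zero, but still evaluates
the coalition's bundles with the true vectors $x_a$. By group privacy, the
joint law of $(u,x_1,x_2,x_3)$ and these bundles is
$(3\eps,C\delta)$-indistinguishable from the real one. In particular, the two
laws have total variation distance at most $C\gamma$.

Let $\mathcal E$ be the event that the allocation is EF$c$ and that
$v_a([m])\ge m/3$ for $a=1,2,3$. It has probability at least $1-C\gamma$. On
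$\mathcal E$, we have $|A_a|\ge q/3-c\ge q/4$ for $a=1,2,3$. Moreover, every
bundle has at most $5q$ goods. This is clear for $n=3$. For $n\ge4$, some agent
with the all-ones valuation receives at most $m/(n-3)\le4q$ goods, and her envy
is at most $c$.

\emph{Step 1: the three agents gain little from the others.}
Let $U=A_1\cup A_2\cup A_3$ and $Y=\sum_{a=1}^3x_a(U)$. Divide the other agents
into at most $2n/t$ coalitions of size at most $t$. For one such coalition $K$,
let $A_K$ be the union of its bundles. In the $K$-blind experiment, $A_K$ is
independent of $x_a$, so the variable
\[
 |x_a(A_K)|\,\one_{\{|A_K|\le5tq\}}
\]
has mean at most $\sqrt{5tq}$. It is bounded by $m$, so its real mean is at
most $e^{3\eps}\sqrt{5tq}+C\delta m\le C\sqrt{tq}$. Now
$x_a(U)=x_a([m])-\sum_Kx_a(A_K)$ and
$\E|x_a([m])|\le\sqrt m\le n\sqrt{q/t}$. Hence
\begin{equation}\label{eq:Y}
 (1-\rho)\,\E\bigl[|Y|\one_{\mathcal E}\bigr]\le C\theta n\sqrt{q/t}
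 =C\sqrt\gamma\,s.
\end{equation}

\emph{Step 2: no bundle exploits the perturbations.}
For distinct $a,b\in\{1,2,3\}$, let
\[
 W_{ab}=\bigl(x_b(A_a)-\rho x_a(A_a)\bigr)\one_{\{|A_a|\le5q\}}.
\]
In the $\{a\}$-blind experiment, $A_a$ is independent of $x_b$ given $x_a$.
There $W_{ab}$ has mean zero and second moment at most $40s^2$. Let
$\overline W_{ab}$ be $W_{ab}$ clipped to $[-s/\sqrt\gamma,s/\sqrt\gamma]$. In
the blind experiment,
\[
 \Prob[W_{ab}\ne\overline W_{ab}]\le C\gamma,\qquad
 |\E\overline W_{ab}|\le C\sqrt\gamma\,s.
\]
The total variation bound transfers both estimates to the real experiment. Let
$\mathcal E'$ be the event that $\mathcal E$ holds and none of the six
variables is clipped. Then $\Prob[\mathcal E']\ge1-C\gamma$, and
$W=\sum_{a\ne b}W_{ab}$ satisfies
\begin{equation}\label{eq:W}
 \bigl|\E[W\one_{\mathcal E'}]\bigr|
 \le C\sqrt\gamma\,s+\frac{6s}{\sqrt\gamma}\bigl(1-\Prob[\mathcal E']\bigr)
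 \le C\sqrt\gamma\,s.
\end{equation}

\emph{Step 3: the six envy constraints are nearly tight.}
Let $\Delta_{ab}=v_a(A_a)-v_a(A_b)$ and $X=\sum_{a=1}^3x_a(A_a)$. The bundle
sizes cancel in the sum of the six gaps, so $2\sum_{a\ne b}\Delta_{ab}=3X-Y$.
On $\mathcal E$, we also have $Y=(1+2\rho)X+W$. Eliminating $X$ gives
\[
 \sum_{a\ne b}\Delta_{ab}=\frac{(1-\rho)Y-\tfrac32W}{1+2\rho}.
\]
Every gap is at least $-c$ on $\mathcal E$. By \eqref{eq:Y} and \eqref{eq:W},
\[
 \E\Bigl[\one_{\mathcal E'}\sum_{a\ne b}|\Delta_{ab}|\Bigr]
 \le C\sqrt\gamma\,s+12c\le C\sqrt\gamma\,s.
\]
By Markov's inequality, with probability at least $3/4-C\gamma$,
\begin{equation}\label{eq:coincidence}
 |A_2|\ge q/4\quad\text{and}\quad|v_1(A_2)-v_1(A_3)|\le C\sqrt\gamma\,s.
\end{equation}

\emph{Step 4: agents 2 and 3 detect this.}
In the $\{2,3\}$-blind experiment, condition on $u$, $A_2$ and $A_3$. The
values $v_1(g)$ remain independent, each with variance $\theta(1-\theta)$. If
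$|A_2|\ge q/4$, then $v_1(A_2)-v_1(A_3)$ is a sum of independent variables
bounded by one, with variance at least $s^2/8$. By the Berry--Esseen theorem,
\eqref{eq:coincidence} has probability at most $C(\sqrt\gamma+1/s)$. Its real
probability is therefore at most $C\sqrt\gamma$, which contradicts Step~3 once
$\gamma$ is small enough.
\end{proof}

\subsection{Too few agents}

\begin{theorem}[Marginal privacy needs a crowd]\label{thm:few-lower}
Let $\eps\le1$, $\beta\le1/10$, $\delta\le1/m$, and
$2\le n\le(\log m)/(4\eps)$. If a marginally $(\eps,\delta)$-DP mechanism is
EF$c$ with probability at least $1-\beta$ on every binary profile, then
$c\ge m^{1/4}/(12n^2)$.
\end{theorem}
\begin{proof}
Since $c\ge1$, we may assume $m\ge10$. Fix $v\in\{0,1\}^m$ and let
$\mu=v([m])/n$. If all agents have valuation $v$, then EF$c$ implies
$|v(A_2)-\mu|\le c$. Replace agent 1's valuation by zero. By privacy, the same
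inequality now fails with probability at most $e\beta+\delta$. In the new
profile, EF$c$ also keeps $v(A_k)$ within $c$ of $v(A_2)$ for every $k\ge2$.
All goods are allocated, so with probability at least
$1-\beta-e\beta-\delta\ge1/2$,
\begin{equation}\label{eq:balanced}
 |v(A_1)-\mu|\le2nc.
\end{equation}
Now replace the other $n-1$ valuations by zero. By group privacy for $A_1$,
\eqref{eq:balanced} holds on the all-zero profile with probability at least
\[
 \frac{e^{-\eps n}}2-n\delta\ge\frac{m^{-1/4}}2-\frac nm.
\]

This is true for every $v$, although the mechanism no longer sees $v$. Draw $v$
uniformly and condition on $A_1$. Then
$v(A_1)-\mu=\sum_gv(g)(\one_{\{g\in A_1\}}-1/n)$, and all coefficients have
absolute value at least $1/n$. By the Littlewood--Offord bound of
\citet{Erd45}, such a sum lies in a given half-open interval of length $1/n$
with probability at most $\binom m{\lfloor m/2\rfloor}2^{-m}\le m^{-1/2}$.
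Hence \eqref{eq:balanced} has probability at most $(4n^2c+1)/\sqrt m$.
Comparing the two bounds gives
$m^{1/4}/2\le4n^2c+1+n/\sqrt m\le6n^2c$.
\end{proof}

\appendix
\section{Sampling and running time}\label[appendix]{sec:time}
As in \citet{D26}, running time is measured in a real-arithmetic model. Each
arithmetic operation, comparison, floor, square root, logarithm, exponential,
and uniform or Gaussian draw costs one unit. The hypotheses of both upper
bounds imply that $L$ and $1/\eps$ are at most $n$.

\paragraph{The weights.}
Start from $w_k=\alpha/R^2$ and iterate the right side of \eqref{eq:lewis}. The
proof of \cref{lem:lewis} gives $R^2/2\le S_{kk}\le e^LR^2$ and
$\alpha/2\le w_kS_{kk}\le e\alpha$ at the solution. The initial distance in the
logarithmic metric is thus $O(L)$. After $O(L\log(nL/\alpha))$ iterations, each
requiring one matrix inversion, it is at most $\alpha/\sqrt n$.

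\paragraph{The allocations.}
Drawing the targets requires one Cholesky factorization, $n^3+1$ Gaussian
variables, and $O(n^4)$ further operations. Each good then requires one
$n\times n$ linear solve and $O(n^2)$ updates in \cref{alg:main}, or $n$ linear
solves of size $O(\log m)$ in \cref{alg:coalition}. \Cref{lem:heads} only adds
the cost of sorting each row.

\section*{Disclosure of AI use}
This paper, including its proofs, was produced by an AI system. It has not been
checked by a human reader or a proof assistant.

\begin{thebibliography}{99}\small
\bibitem[Alweiss et~al.(2021)]{ALS21}
R.~Alweiss, Y.~P. Liu, and M.~Sawhney.
Discrepancy minimization via a self-balancing walk. In \emph{STOC}, 2021.

\bibitem[Amanatidis et~al.(2023)]{AABFLMVW23}
G.~Amanatidis, H.~Aziz, G.~Birmpas, A.~Filos-Ratsikas, B.~Li, H.~Moulin,
A.~A. Voudouris, and X.~Wu.
Fair division of indivisible goods: Recent progress and open questions.
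\emph{Artificial Intelligence}, 322, 2023.

\bibitem[Brown et~al.(2023)]{BHS23}
G.~Brown, S.~B. Hopkins, and A.~Smith.
Fast, sample-efficient, affine-invariant private mean and covariance estimation
for subgaussian distributions. In \emph{COLT}, 2023.

\bibitem[Cohen and Peng(2015)]{CP15}
M.~B. Cohen and R.~Peng.
$\ell_p$ row sampling by Lewis weights. In \emph{STOC}, 2015.

\bibitem[Dupr\'e la Tour(2026)]{D26}
M.~Dupr\'e la Tour.
Differentially private multicolor discrepancy and fair division of indivisible
goods. arXiv:2609.15372, 2026.

\bibitem[Dwork et~al.(2006)]{DMNS06}
C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith.
Calibrating noise to sensitivity in private data analysis. In \emph{TCC}, 2006.

\bibitem[Erd\H{o}s(1945)]{Erd45}
P.~Erd\H{o}s.
On a lemma of Littlewood and Offord.
\emph{Bulletin of the American Mathematical Society}, 51, 1945.

\bibitem[F\"ollmer(1985)]{Fol85}
H.~F\"ollmer.
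An entropy approach to the time reversal of diffusion processes.
In \emph{Stochastic Differential Systems: Filtering and Control}. Springer, 1985.

\bibitem[Forster(2002)]{For02}
J.~Forster.
A linear lower bound on the unbounded error probabilistic communication
complexity. \emph{Journal of Computer and System Sciences}, 65, 2002.

\bibitem[Freedman(1975)]{Fre75}
D.~A. Freedman.
On tail probabilities for martingales. \emph{Annals of Probability}, 3, 1975.

\bibitem[Freeman et~al.(2024)]{FWVP24}
R.~Freeman, J.~Witkowski, J.~Wortman Vaughan, and D.~M. Pennock.
An equivalence between fair division and wagering mechanisms.
\emph{Management Science}, 2024.

\bibitem[Hsu et~al.(2014)]{HHRRW14}
J.~Hsu, Z.~Huang, A.~Roth, T.~Roughgarden, and Z.~S. Wu.
Private matchings and allocations. In \emph{STOC}, 2014.

\bibitem[Kannan et~al.(2015)]{KMRR15}
S.~Kannan, J.~Morgenstern, R.~Rogers, and A.~Roth.
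Private Pareto optimal exchange. In \emph{EC}, 2015. arXiv:1407.2641.

\bibitem[Kearns et~al.(2014)]{KPRU14}
M.~Kearns, M.~M. Pai, A.~Roth, and J.~Ullman.
Mechanism design in large games: Incentives and privacy. In \emph{ITCS}, 2014.

\bibitem[Kothari et~al.(2022)]{KMV22}
P.~K. Kothari, P.~Manurangsi, and A.~Velingker.
Private robust estimation by stabilizing convex relaxations.
In \emph{COLT}, 2022.

\bibitem[Lipton et~al.(2004)]{LMMS04}
R.~J. Lipton, E.~Markakis, E.~Mossel, and A.~Saberi.
On approximately fair allocations of indivisible goods. In \emph{EC}, 2004.

\bibitem[Liu et~al.(2022)]{LSS22}
Y.~P. Liu, A.~Sah, and M.~Sawhney.
A Gaussian fixed point random walk. In \emph{ITCS}, 2022.

\bibitem[Manurangsi and Suksompong(2022)]{MS22}
P.~Manurangsi and W.~Suksompong.
Almost envy-freeness for groups: Improved bounds via discrepancy theory.
\emph{Theoretical Computer Science}, 930, 2022.

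\bibitem[Manurangsi and Suksompong(2025)]{MS25}
P.~Manurangsi and W.~Suksompong.
Differentially private fair division.
\emph{Artificial Intelligence}, 2025. arXiv:2211.12738.

\bibitem[Tyler(1987)]{Tyl87}
D.~E. Tyler.
A distribution-free $M$-estimator of multivariate scatter.
\emph{Annals of Statistics}, 15, 1987.
\end{thebibliography}
\end{document}
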